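\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bn}{\boldsymbol{n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The order of supercongruences]{Supercongruences of rational functions
have bounded order at most primes}
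\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Taylor coefficients of many rational functions satisfy supercongruences
\[
  a(p\bn)\equiv a(\bn) \pmod{p^K}
\]
with $K=2$ or $K=3$. We prove a limit to this phenomenon which holds for every
rational function over $\Q$, in any number of variables. Unless the coefficients
are eventually periodic along every ray, the proportion of primes $p\leq x$ for
which these congruences hold is $O(K^{-\eta})$ for some $\eta>0$, uniformly for
$K\leq x$. In particular, the exponent is bounded outside a set of primes of
arbitrarily small density.

The main result applies to the coefficients of arbitrary $G$-functions and needs
only two of the congruences. It covers all Ap\'ery-like sequences and binomial
sums, and it is unconditional. The proof uses an auxiliary polynomial and the
Galois theory of difference equations.
\end{abstract}

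\maketitle

\section{Introduction}

By a theorem of I.~Gessel \cite{gessel}, the \emph{Ap\'ery numbers}
\[
  A(n)=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2
\]
satisfy $A(pm)\equiv A(m)$ modulo $p^3$ for all primes $p\geq5$. M.~Coster
\cite{coster} extended this to $A(p^rm)\equiv A(p^{r-1}m)$ modulo $p^{3r}$.
A.~Straub \cite{straub} then showed that the same congruences hold for all Taylor
coefficients of a rational function in four variables with diagonal $A(n)$, and
for an infinite family of further rational functions. He asked for natural
classes of sequences satisfying such congruences modulo $p^{kr}$ with $k>1$. Much
has since been done on the existence of supercongruences, see for instance
\cite{bv,gorodetsky}, and the exponent $k=4$ also occurs \cite{shvets}.

This paper is about the other side of the question: how large can the exponent
be? Write $v_p$ for the $p$-adic valuation. For a sequence $a(n)$ of rational
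numbers, we call
\[
  k_p(a)=\inf_{m\geq1}v_p\bigl(a(pm)-a(m)\bigr)
\]
the \emph{order} of its supercongruence at $p$. If the numerators and
denominators grow exponentially, then comparing sizes gives only $k_p(a)=O(p)$.
One expects the order to be bounded for most primes. For the Ap\'ery numbers we
prove the following. As usual, $\pi(x)$ is the number of primes up to $x\geq2$.

\begin{theorem}\label{thm:apery}
There are constants $C,\eta>0$ such that, for $1\leq K\leq x$, at most
$C\pi(x)K^{-\eta}$ primes $p\leq x$ satisfy both
\[
  A(p)\equiv A(1)\quad\text{and}\quad A(2p)\equiv A(2)\pmod{p^K}.
\]
\end{theorem}

Neither the binomial sum nor the modular parametrization of $A(n)$ plays a role
in the proof, and a similar statement holds for every rational function.

\begin{theorem}\label{thm:rational}
Let $\sum a(\bn)\boldsymbol{x}^{\bn}\in\Q[[x_1,\ldots,x_d]]$ be the Taylor series
of a rational function. Suppose that, for some $\bn$, the sequence
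$m\mapsto a(m\bn)$ is not eventually periodic. Then there are $C,\eta>0$ such
that, for $1\leq K\leq x$, at most $C\pi(x)K^{-\eta}$ primes $p\leq x$ satisfy
\begin{equation}\label{eq:sc}
  a(p\bn)\equiv a(\bn)\pmod{p^K}\qquad\text{for all }\bn\in\Z_{\geq0}^d .
\end{equation}
\end{theorem}

Some hypothesis is needed, since a sequence of period $e$ satisfies
$a(pm)=a(m)$ whenever $p\equiv1$ modulo $e$. The theorem has three immediate
consequences. There is a $K$ such that \eqref{eq:sc} fails for at least $99$
percent of all primes. If $\psi(p)\to\infty$, however slowly, the order is less
than $\psi(p)$ for a set of primes of density one. And for each $\varepsilon>0$
there is a $\delta>0$ such that the order exceeds $p^\varepsilon$ for only
$O(x^{1-\delta})$ primes $p\leq x$.

Upper bounds of this kind contain classical problems. The order of $b^n$ is at
least $2$ at the Wieferich primes to base $b$, and the order of $\binom{2n}n$ is
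at least $4$ at the Wolstenholme primes. For general $b$, J.~Silverman
\cite{silverman} obtained infinitely many non-Wieferich primes from the $abc$
conjecture. Linear forms in logarithms give
$v_p(b^{p-1}-1)\ll p\exp(-\log p/(52\log\log p))$ for every large prime
\cite{stewart}. Very recently, following work of T.~Matsusaka \cite{matsusaka},
it was shown that there are infinitely many non-Wolstenholme primes and
non-Wieferich primes to base $2$ \cite{bachmann}, that the latter have positive
proportion \cite{third}, and that there are infinitely many non-Wall--Sun--Sun
primes \cite{nishibuchi}. These results reach the exact exponent, which we do
not, but each of them concerns a particular sequence. For rational functions of
one variable, the congruences modulo $p^{2r}$ for all $r$ are studied by
F.~M\"uller \cite{mueller}. For multiple harmonic sums, a period conjecture of
J.~Rosen \cite{rosen} predicts which supercongruences hold. We know of no earlier
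work that bounds, for a general rational function, the exponents $K$ for which
\eqref{eq:sc} holds at all large primes.

Section~\ref{sec:review} reviews what we need about $G$-functions and difference
equations. The main result, Theorem~\ref{thm:main}, is stated in
Section~\ref{sec:main}, where the two theorems above are derived from it. It is
proved in Sections~\ref{sec:factors} and~\ref{sec:aux}.

\begin{remark}
The idea of the proof is as follows. By means of the recurrence, a congruence for
the $p$th term becomes a congruence between the terms near $j+p$ and a rational
function of $p$ which depends only on $j$. We build one polynomial from the terms
of index at most $2N$. For each small $j$ it gives a power series $g_j(s)$ that
nearly vanishes, $p$-adically, at $s=p$ for every exceptional prime
$p\in(N/2,N]$. The leading coefficient of $g_j$ is then divisible by all these
primes, and it is too small for there to be many.

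The tools are classical. Passing to monomials of large degree is Siegel's device,
and the zero estimate is a difference analog of Shidlovskii's lemma; see
\cite{baker} for both, and for Fel'dman's use of binomial polynomials. Playing an
auxiliary polynomial against congruences for many primes goes back to work on
pseudo-polynomials, in particular that of A.~Perelli and U.~Zannier \cite{pz}.
\end{remark}

\section{Review of \texorpdfstring{$G$}{G}-sequences}\label{sec:review}

A sequence $u(n)$ of rational numbers has \emph{exponential height} if there is a
constant $C$ such that, for all $N\geq1$, the numbers $u(0),\ldots,u(N)$ have
absolute value at most $C^N$ and a common denominator at most $C^N$. It is a
\emph{$G$-sequence} if it also satisfies a linear recurrence with polynomial
coefficients. Equivalently, $\sum u(n)z^n$ is a $G$-function. The sequences
$m\mapsto a(m\bn)$ in Theorem~\ref{thm:rational} are $G$-sequences: they clearly
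have exponential height, and they satisfy a recurrence by \cite{lipshitz}. We also
use the standard fact that
\begin{equation}\label{eq:poch}
  \frac{\alpha(\alpha+1)\cdots(\alpha+n-1)}{n!},
  \qquad \alpha\in\Q\setminus\Z_{\leq0},
\end{equation}
and its reciprocal have exponential height.

For $M\in\GL_d(\Q(t))$ put $Y(0)=I$ and $Y(n)=M(n-1)\cdots M(1)M(0)$. We call $M$
\emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $M$ and $M^{-1}$ have no pole at $\infty$, and all their poles lie in
$\Q\setminus\Z_{\geq0}$;
\item the entries of $Y(n)$ and $Y(n)^{-1}$ have exponential height.
\end{enumerate}
Constant matrices are admissible. Admissibility is preserved by direct sums, by
taking the inverse transpose, and by passing to
\[
  M_m(t)=M(mt+m-1)\cdots M(mt+1)M(mt),
\]
which replaces $Y(n)$ with $Y(mn)$.

We identify sequences that agree for all large $n$, and we identify $t$ with the
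sequence $n$. Then the sequences form a $\Q(t)$-algebra, on which the shift
$(\sigma u)(n)=u(n+1)$ acts as a ring automorphism. Let $\cA(M)$ be the
$\Q(t)$-algebra generated by the entries of $Y$ and $Y^{-1}$.

\begin{lemma}\label{lem:system}
Any finite set of $G$-sequences lies in $\cA(M)$ for some admissible $M$.
\end{lemma}

\begin{proof}
We use the following results of Andr\'e, the Chudnovskys and Katz; see
\cite{andre89} and \cite[Section~3]{andre00}. The minimal differential operator of
a $G$-function is a $G$-operator. A $G$-operator is Fuchsian with rational
exponents, a product of $G$-operators is a $G$-operator, and every solution in
$\Q[[z]]$ of a $G$-operator is a $G$-function.

It suffices to treat one sequence $u$, not eventually zero. Write the minimal
operator of its generating function as $\mathcal L=\sum_{i=0}^dz^iP_i(z\,d/dz)$
with $P_0P_d\neq0$. The conditions at $0$ and $\infty$ say that
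$\deg P_i\leq\deg P_0=\deg P_d$ and that $P_0$ and $P_d$ have rational roots. Let
$M$ be the companion matrix of the recurrence $\sum_iP_i(n-i)u(n-i)=0$, with its
argument shifted by a large integer. Then (i) holds and $u\in\cA(M)$.

The generating function $y$ of any rational sequence which satisfies the
recurrence for large $n$ is such that $\mathcal Ly$ is a polynomial. So $y$ is
annihilated by $(d/dz)^k\mathcal L$ for some $k$, and is a $G$-function. Hence $Y$
has exponential height. So does $1/\det Y$, by \eqref{eq:poch}, and (ii) follows.
\end{proof}

For admissible $M$ we fix a polynomial $q\in\Z[t]$ such that $qM$ and $qM^{-1}$
have entries in $\Z[t]$. We take $q$ to be a constant times a product of linear
factors over $\Z$, with no zero in $\Z_{\geq0}$. For large primes $p$, the
valuation of $q(0)q(1)\cdots q(2p)$ is bounded. Therefore there are constants $C$
and $C_h$ such that, for all large $p$,
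\begin{equation}\label{eq:val}
  v_p\bigl(Y(n)^{\pm1}\bigr)\geq-C\quad(n\leq2p),\qquad
  v_p\bigl(h(p)\bigr)\geq-C_h\quad(h\in\cA(M)).
\end{equation}

Let $F=\Qb(t)$, and view $R=\cA(M)\otimes_\Q\Qb$ as a ring of sequences. It is a
Picard--Vessiot ring over $F$, by \cite[Proposition~4.1]{vdps}; see also
\cite{wibmer}. We need the following facts from \cite[Chapter~1]{vdps}.
\begin{enumerate}[label=(P\arabic*)]
\item The only $\sigma$-stable ideals of $R$ are $0$ and $R$.
\item $R$ is a product of finitely many domains, say $e$, which $\sigma$ permutes
cyclically. They are thus the restrictions of $R$ to the residue classes modulo
$e$. We call $e$ the \emph{period} of $M$.
\item $\operatorname{Spec}R$ is a torsor over $F$ under a linear algebraic group
$G$ over $\Qb$. For a closed normal subgroup $H$, the quotient
$\operatorname{Spec}R^H$ is a torsor under $G/H$. The Picard--Vessiot ring of a
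direct summand of $M$ is $R^H$ for such an $H$.
\end{enumerate}
A sequence is \emph{nondegenerate} if there is no arithmetic progression on which
it is eventually zero.

\begin{lemma}\label{lem:period}
Let $M$ be admissible, with period $e$.
\begin{enumerate}[label=(\alph*)]
\item If $h\in R$ is eventually zero on an arithmetic progression inside a residue
class modulo $e$, then it is eventually zero on that class. In particular, $h$ is
nondegenerate if and only if it is not a zero divisor in $R$.
\item If the eigenvalues of $M(\infty)$ generate a torsion-free group, then $e=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If the progression has difference $ee'$, then $\prod_{a<e'}\sigma^{ae}h$
vanishes on the class. The corresponding factor of $R$ is a domain on which
$\sigma^e$ acts bijectively.

(b) Let $\zeta$ be a primitive $e$th root of unity, so that $\zeta^n\in R$. Let
$\Lambda$ be the span, over the local ring of $F$ at $\infty$, of the monomials of
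degree at most $L$ in the entries of $Y^{\pm1}$. The shift acts linearly on
$\Lambda/t^{-1}\Lambda$, with eigenvalues in the group generated by those of
$M(\infty)$. For large $L$ and a suitable $c\in\Z$, the sequence $n^c\zeta^n$ lies
in $\Lambda\setminus t^{-1}\Lambda$. Its image is an eigenvector with eigenvalue
$\zeta$.
\end{proof}

\section{Main result and examples}\label{sec:main}

We call a family $(\cP_K)_{K\geq1}$ of sets of primes \emph{thin} if there are
$C,\eta>0$ with
\[
  \#\{p\leq x: p\in\cP_K\}\leq C\pi(x)K^{-\eta}\qquad(1\leq K\leq x).
\]
Thinness is preserved by finite unions, by adding a fixed finite set of primes,
and by replacing $K$ with $cK-c'$ for constants $0<c\leq1$ and $c'\geq0$.

\begin{theorem}\label{thm:main}
Let $M$ be admissible, with period $e$, and suppose that the poles of $M$ and
$M^{-1}$ lie in $\nu$ classes modulo $\Z$. Let $m>\nu$ be an integer coprime to
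$e$, and let $f,g\in\cA(M)$ be nondegenerate. Then the sets of primes $p$ with
\[
  f(p)\equiv g(mp)\equiv0\pmod{p^K}
\]
form a thin family.
\end{theorem}

By Lemma~\ref{lem:system}, $f$ and $g$ may be any nondegenerate polynomial
expressions in $n$ and finitely many $G$-sequences. These include binomial sums,
multiple harmonic sums and the partial sums of $G$-functions at rational points.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:factors} from the next
result, which is proved in Section~\ref{sec:aux}. Here $\dim$ is the Krull
dimension, and the zero ring has dimension $-\infty$.

\begin{theorem}\label{thm:ideal}
Let $M$ be admissible, and let $J=(f_1,\ldots,f_r)$ be an ideal of $\cA=\cA(M)$.
Assume that either
\begin{enumerate}[label=(\alph*)]
\item $\dim\cA/J\leq\dim\cA-2$, or
\item $M$ is constant and $\dim\cA/J\leq\dim\cA-1$.
\end{enumerate}
Then the sets $\cP_K$ of primes $p$ with
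$f_1(p)\equiv\cdots\equiv f_r(p)\equiv0$ modulo $p^K$ form a thin family.
\end{theorem}

Theorem~\ref{thm:rational} is a special case of the following consequence.

\begin{corollary}\label{cor:order}
Let $a$ be a $G$-sequence which is not eventually periodic. Then the sets
$\{p:k_p(a)\geq K\}$ form a thin family.
\end{corollary}

\begin{proof}
Let $e_0$ be the period of an admissible system whose ring contains $a$. There is
a class $r$ modulo $e_0$ on which $a$ is not eventually constant. By
Lemma~\ref{lem:period}(a), it is not eventually constant on any progression in
that class.

It suffices to treat the primes in one invertible class $\rho$ modulo $e_0$.
Choose $l\geq1$ with $l\rho\equiv r$, and let $\chi$ be the indicator function of
the class $\rho$. Choose an admissible $M$ such that $\cA(M)$ contains $\chi(n)$
and $a(ln)$. With $e$ and $\nu$ as in Theorem~\ref{thm:main}, choose $m>\nu$ with
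$m\equiv1$ modulo $ee_0$. The sequences
\begin{align*}
  f(n)&=\chi(n)\bigl(a(ln)-a(l)\bigr)+1-\chi(n),\\
  g(n)&=\chi(n)\bigl(a(ln)-a(lm)\bigr)+1-\chi(n)
\end{align*}
are nondegenerate. For $p\equiv\rho$ we have $f(p)=a(pl)-a(l)$ and
$g(mp)=a(plm)-a(lm)$, so Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
The Ap\'ery numbers satisfy
\[
  (n+2)^3u_{n+2}=(2n+3)(17n^2+51n+39)u_{n+1}-(n+1)^3u_n .
\]
Every rational solution has exponential height, by Ap\'ery's bound on the
denominators of the second solution \cite{apery}. For the companion matrix $M$ we
have $\det Y(n)=(n+1)^{-3}$, so $M$ is admissible, with $\nu=1$. The eigenvalues
$17\pm12\sqrt2$ of $M(\infty)$ are positive, so $e=1$. Taking $m=2$, $f=A-A(1)$
and $g=A-A(2)$ proves Theorem~\ref{thm:apery}.
\end{example}

\begin{example}
For the central binomial coefficients, $M=(4t+2)/(t+1)$, $\nu=2$ and $e=1$. Hence
the primes with $\binom{2p}p\equiv2$ and $\binom{6p}{3p}\equiv20$ modulo $p^K$
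form a thin family. Ljunggren's congruence $\binom{pa}{pb}\equiv\binom ab$, which
holds modulo $p^3$ for $p\geq5$, therefore holds modulo $p^K$ for all $a,b$ only
on a set of primes of upper density $O(K^{-\eta})$.
\end{example}

\begin{example}
If $M$ is constant, then $\nu=0$, and we may take $m=1$ and $g=f$. So a single
congruence suffices for linear recurrences with constant coefficients. For
$f(n)=b^n-b$, with any integer $b\geq2$, we find that the primes with
$b^{p-1}\equiv1$ modulo $p^K$ form a thin family.
\end{example}

\begin{remark}
Our results stop short of what one expects in two respects. First, we do not show
that the exceptional primes have density zero for a fixed $K$. For instance, we do
not prove that $k_p(A)=3$ for almost all $p$. Second, for recurrences with
nonconstant coefficients our proof needs two congruences. The second one is used
in \eqref{eq:siegel} to make the auxiliary polynomial small enough.
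\end{remark}

\section{The common factors}\label{sec:factors}

The two congruences in Theorem~\ref{thm:main} need not be independent, since
$b^n-b$ divides $b^{mn}-b^m$. We show that common factors come only from
\emph{exponential polynomials}, that is, from sequences which satisfy a linear
recurrence with constant coefficients.

Throughout this section, $M$ and $m$ are as in Theorem~\ref{thm:main}. Let $R_1$,
$R_2$ and $R$ be the Picard--Vessiot rings of $M$, $M_m$ and $M\oplus M_m$. The
ring homomorphism $\delta:R_1\to R_2$ given by $(\delta u)(n)=u(mn)$ is
surjective, and it satisfies $\delta\sigma^m=\sigma\delta$ and $\delta t=mt$.

\begin{lemma}\label{lem:stable}
The map $\delta$ is injective. Moreover, every finite-dimensional $F$-subspace
$\cN\subset R_1$ that is stable under $\sigma^m$ is stable under $\sigma$.
\end{lemma}

\begin{proof}
Let $I\neq0$ be a $\sigma^m$-stable ideal of $R_1$. Since $m$ is coprime to $e$,
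the map $\sigma^m$ permutes the factors of $R_1$ transitively, so $I$ contains an
element which is not a zero divisor. Hence the $\sigma$-stable ideal
$I\cdot\sigma I\cdots\sigma^{m-1}I$ is nonzero, and (P1) gives $I=R_1$. Applied to
$\ker\delta$, this proves the first claim.

An element of $R_1$ fixed by $\sigma^m$ takes finitely many values. By (P2) it is
constant on each class modulo $e$, and so it is constant. Thus $(R_1,\sigma^m)$ is
a simple difference ring with constants $\Qb$, just as $(R_1,\sigma)$ is. Over
such a ring, every stable submodule of $R_1^k$ is spanned by constant vectors.

The space $\cN$ lies in the $F$-span $\cV$ of the monomials of some bounded degree
in the entries of $Y^{\pm1}$. As a difference module, $\cV$ is a quotient of a
module built from $M$ by sums, duals and tensor products. Hence $R_1\otimes_F\cV$
has an $R_1$-basis of $\sigma$-invariant vectors. With respect to this basis, the
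$\sigma^m$-stable submodule $R_1\otimes_F\cN$ is spanned by constant vectors. It
is therefore $\sigma$-stable, and so is its intersection $\cN$ with $\cV$.
\end{proof}

\begin{lemma}\label{lem:intersection}
For every $w\in R_1\cap R_2$, the product of $w$ with some nonzero polynomial in
$t$ is an exponential polynomial.
\end{lemma}

\begin{proof}
For $\beta\in\Qb\cup\{\infty\}$, let $\cO_\beta$ be the local ring of $F$ at
$\beta$. By a \emph{bundle} on a finite-dimensional $F$-vector space we mean a
family of $\cO_\beta$-lattices, all but finitely many of which are spanned by one
fixed basis. This is the same as a vector bundle on $\mathbb P^1$ with the given
generic fibre.

Let $\cN\subset R_1$ be finite-dimensional and $\sigma$-stable. Intersect $\cN$
with the $\cO_\beta$-span of the monomials of degree at most $L$ in the entries of
$Y^{\pm1}$, for a fixed large $L$. This gives a bundle $(\Lambda_\beta)$ on $\cN$.
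Since $\sigma Y=MY$,
\begin{equation}\label{eq:lattice}
  \sigma\Lambda_{\beta+1}=\Lambda_\beta
\end{equation}
whenever $\beta$ is not a pole of $M^{\pm1}$. This includes $\beta=\infty$.

Now write $w=\delta u$, and let $\cN$ be the $F$-span of the $\sigma^{mk}u$ with
$k\geq0$. By Lemma~\ref{lem:stable} it is $\sigma$-stable, so it carries a bundle
$(\Lambda_\beta)$ as above. The space $\delta\cN$ is spanned by the shifts of $w$.
It therefore lies in $R_1$, and carries such a bundle too. Pulling that one back
by $\delta$ gives a second bundle $(\Lambda'_\beta)$ on $\cN$, with
$\sigma^m\Lambda'_{\beta+m}=\Lambda'_\beta$ whenever $\beta/m$ is not a pole of
$M^{\pm1}$.

Consider one of the $\nu$ classes modulo $\Z$ that contain a pole. As $\beta$ runs
through this class, $\beta/m$ runs through $m>\nu$ classes modulo $\Z$. So we can
choose $\beta$ in it such that $\beta/m+\Z$ contains no pole. Replace
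$\Lambda_{\beta+k}$ with $\sigma^{-k}\Lambda'_\beta$ for all $k\in\Z$. If $k=ml+a$
with $0\leq a<m$ and $|l|$ large, then
\[
  \sigma^{-k}\Lambda'_\beta=\sigma^{-a}\Lambda'_{\beta+ml}
  =\sigma^{-a}\Lambda_{\beta+ml}=\Lambda_{\beta+k},
\]
so only finitely many lattices are changed. After doing this for each of the $\nu$
classes, we have a bundle on $\cN$ which satisfies \eqref{eq:lattice} for every
$\beta$.

The space $t^c\Lambda_\infty\cap\bigcap_{\beta\neq\infty}\Lambda_\beta$ of global
sections of its $c$th twist is finite-dimensional over $\Qb$ and $\sigma$-stable.
So it consists of exponential polynomials. For large $c$ it spans $\cN$ over $F$.
This proves the claim for $u$, and hence for $w=\delta u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:ideal}]
Put $\cA=\cA(M\oplus M_m)$. The sequences $f$ and $\delta g$ are nondegenerate, so
they are not zero divisors in $R$. By (P3), $R_i=R^{H_i}$ for closed normal
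subgroups $H_1,H_2$ of the group $G$ of $R$. Let $H=H_1H_2$, so that
$R^H=R_1\cap R_2$.

Over an algebraic closure of $F$, let $W$ be the union of the components of
codimension one of the locus $f=\delta g=0$ in $\operatorname{Spec}R$. Each of
them is a component of the $H_1$-stable hypersurface $f=0$ and of the
$H_2$-stable hypersurface $\delta g=0$. It is therefore stable under the identity
components of $H_1$ and $H_2$, and hence under that of $H$. It follows that the
image of $W$ in $\operatorname{Spec}R^H$ has positive codimension. As $W$ is
defined over $F$, some $w\in R^H$ vanishes on $W$ and is not a zero divisor in
$R^H$. By flatness it is not a zero divisor in $R$.

By Lemma~\ref{lem:intersection}, we may assume that $w$ is an exponential
polynomial. Replacing it with the product of its conjugates over $\Q$, we may also
assume that $w\in\cA$. It is nondegenerate.

Let $J=(f_1,\ldots,f_r)$ be the saturation of the ideal $(f,\delta g)$ of $\cA$
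with respect to $w$. Its minimal primes are those minimal primes of $(f,\delta g)$
which do not contain $w$. Hence $\dim\cA/J\leq\dim\cA-2$. Moreover,
$w^aJ\subset(f,\delta g)$ for some $a\geq1$.

If $p$ is large and $f(p)\equiv g(mp)\equiv0$ modulo $p^K$, then \eqref{eq:val}
gives
\[
  a\,v_p(w(p))+\min_iv_p(f_i(p))\geq K-C .
\]
So one of the two terms on the left is at least $(K-C)/2$. For the second term,
such primes form a thin family by Theorem~\ref{thm:ideal}(a). For the first term,
apply Theorem~\ref{thm:ideal}(b) to the ideal $(w)$ and the constant companion
matrix of $w$. This is permitted because $w$ is not a zero divisor, by
Lemma~\ref{lem:period}(a).
\end{proof}

\section{The auxiliary polynomial}\label{sec:aux}

It remains to prove Theorem~\ref{thm:ideal}. We first replace $M$ with the direct
sum of $M$, its inverse transpose and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. This does not change
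$\cA$, and a constant $M$ stays constant. Now the entries of $Y$ generate $\cA$
over $\Q(t)$, and so do the entries of $Y^{-1}$.

Let $X$ be a matrix of indeterminates of the same size as $M$, and let $\xi$ be
its entry in the upper right position of the last block, so that $\xi(Y(n))=n$.
For $j\geq0$ put
\[
  W_j(s)=M(s)^{-1}M(s+1)^{-1}\cdots M(s+j-1)^{-1}.
\]
Then $\xi(W_j(s))=-j$, and for integers $n\geq0$ we have
\begin{equation}\label{eq:W}
  W_j(n)=Y(n)Y(n+j)^{-1}.
\end{equation}
To a polynomial $P\in\Q[t,X]$ we attach the rational functions
\[
  g_j(s)=P\bigl(j+s,W_j(s)\bigr),\qquad j\geq0 .
\]
They are regular at $s=0$, and $\ord g_j$ is the order of vanishing there. We
write $\ell=\deg q$. The letter $C$ stands for positive constants which depend
only on $M$ and $f_1,\ldots,f_r$.

We need three lemmas. Recall that a polynomial of degree at most $D$ which takes
integer values at $0,1,\ldots,D$ is \emph{integer-valued}, that is, an integer
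combination of the $\binom sd$ with $d\leq D$.

\begin{lemma}\label{lem:den}
Let $k\geq1$ and $D\geq k^4$. There is a positive integer $\Delta$ with
$\log\Delta\leq CD\log(2k)$ and the following property. For every integer-valued
polynomial of degree at most $D$, the Taylor coefficients of order at most $k$ at
any integer lie in $\Delta^{-1}\Z$.
\end{lemma}

\begin{proof}
It suffices to expand $\binom sd=\pm\frac sd\prod_{0<a<d}(1-\frac sa)$ at $s=0$.
So we can take for $\Delta$ the least common multiple of the products of at most
$k$ distinct integers in $[1,D]$. By the estimates of Chebyshev and Mertens,
\[
  \log\Delta\leq k\sqrt D\log D+\sum_{p\leq D}\min(k,D/p)\log p
  \leq CD\log(2k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:W}
Let $T\geq1$ and $0\leq j\leq T$. There is a polynomial $Q_j$ with $Q_j(0)\neq0$
such that $Q_j$ and the entries of $Q_jW_j$ are integer-valued polynomials of
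degree at most $\ell j$, bounded by $\exp(CT)$ on the circle $|s|=1$.
\end{lemma}

\begin{proof}
Let $Q(s)=\prod_{0\leq a<j}q(s+a)/q(a)$. Since $M^{-1}$ is regular at $\infty$,
both $Q$ and $QW_j$ are polynomial of degree at most $\ell j$. Put
$y(n)=q(0)\cdots q(n-1)/n!^\ell$. For integers $n\geq0$,
\[
  Q(n)=\binom{n+j}{j}^{\ell}\frac{y(n+j)}{y(n)y(j)} .
\]
By \eqref{eq:poch}, \eqref{eq:W} and admissibility, the values of $Q$ and $QW_j$
at $0,1,\ldots,\ell j$ are at most $\exp(CT)$ in absolute value and have a common
denominator at most $\exp(CT)$. Let $Q_j$ be $Q$ times this denominator. The bound
on the circle follows from Newton's interpolation formula, because
$\bigl|\binom sd\bigr|\leq1$ there.
\end{proof}

The next lemma is the zero estimate.

\begin{lemma}\label{lem:zero}
Let $P$ have degree at most $D'$ in $t$ and at most $L'$ in $X$, and let $E$ be
the number of monomials in $X$ of degree at most $L'$. Suppose that
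$\ord g_{j_0}\leq b$ for some $j_0\geq0$. Then, for every integer $T\geq2E$, there
is a $j\leq T$ with
\[
  \ord g_j\leq b+\frac{2E(D'+\ell L'E)}{T}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the space of polynomials in $X$ of degree at most $L'$ over
$\Q(t)$. Define a semilinear bijection $\tau$ of $\mathcal E$ by
\[
  (\tau P)(t,X)=P\bigl(t+1,XM(t)^{-1}\bigr).
\]
Then $g_j(t)=(\tau^jP)(t,I)$. Let $\cN$ be the span of the $\tau^jP$ with
$j\geq0$, and let $\rho\leq E$ be its dimension. The first $\rho$ of these vectors
form a basis, so
\[
  \Omega=P\wedge\tau P\wedge\cdots\wedge\tau^{\rho-1}P\neq0 .
\]
The product of $\tau^aP$ with $(q(t)\cdots q(t+a-1))^{L'}$ is polynomial in $t$,
of degree at most $D'+\ell L'a$. So a nonzero coordinate of $\Omega$ has at most
$E(D'+\ell L'E)$ zeros in $\Z_{\geq0}$, counted with multiplicity. Hence there is
an integer $i\in[0,T-E]$ at which $\Omega$ vanishes to an order
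$\omega\leq2E(D'+\ell L'E)/T$.

Let $\cO$ be the local ring of $\Q(t)$ at $0$, and let $\Lambda$ be the lattice of
elements of $\cN$ with coefficients in $\cO$. It contains every $\tau^jP$ with
$j\geq0$. The vector $\tau^iP\wedge\cdots\wedge\tau^{i+\rho-1}P$ is obtained from
$\Omega(t+i)$ by a matrix that is invertible over $\cO$. So it vanishes to order
exactly $\omega$ at $t=0$. Consequently, the $\cO$-span of
$\tau^iP,\ldots,\tau^{i+\rho-1}P$ contains $t^\omega\Lambda$, and in particular
$t^\omega\tau^{j_0}P$. Setting $X=I$, we see that one of
$g_i,\ldots,g_{i+\rho-1}$ has order at most $b+\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
If $J=\cA$, then $\min_iv_p(f_i(p))$ is bounded for large $p$, by \eqref{eq:val}.
So assume that $J\neq\cA$. Put $c=2$ in case (a) and $c=1$ in case (b).

\smallskip\noindent\emph{Dimensions.}
Let $\tilde J$ be the ideal of all $\Psi\in\Q[X]$ with $\Psi(Y)\in J$. The ring
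$\Q[X]/\tilde J$ is torsion-free over $\Q[\xi]$, and it becomes $\cA/J$ after
tensoring with $\Q(\xi)$. So its dimension is $\dim\cA/J+1$. Let $\kappa(L)$ be
the dimension of the image in this ring of the polynomials of degree at most $2L$.
Then
\[
  \kappa(L)\leq CL^{\dim\cA+1-c}.
\]
Let $\mathfrak B$ be a maximal set of monomials $X^\alpha$ of degree at most $L$
such that the sequences $(Y^{-1})^\alpha$ are linearly independent over $\Q(t)$.
Then $|\mathfrak B|\geq L^{\dim\cA}/C$, and therefore
\begin{equation}\label{eq:ratio}
  \frac{\kappa(L)}{(L+1)|\mathfrak B|}\leq\frac{C}{L^{c}} .
\end{equation}

Fix a monic G\"robner basis $\Psi_1,\ldots,\Psi_h$ of $\tilde J$ for a monomial
order refining the degree. By \eqref{eq:val}, we have
$v_p(\Psi_i(Y(p)))\geq K-C$ for large $p\in\cP_K$. For large $p$, division by this
basis raises neither degrees nor $p$-adic denominators. Hence, for all
$p\in\cP_K$ with $p\geq C$,
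\begin{equation}\label{eq:small}
  v_p\bigl(\Psi(Y(p))\bigr)\geq K-CL
\end{equation}
whenever $\Psi\in\tilde J$ has degree at most $2L$ and $p$-integral coefficients.

\smallskip\noindent\emph{Parameters.}
We shall find a constant $B$ with the following property. If $\lambda$ is a
sufficiently large integer, and $N,K\geq\lambda^B$, then
\begin{equation}\label{eq:goal}
  \sum_{p\in\cP_K,\ N/2<p\leq N}\log p\leq CN\,\frac{\log\lambda}{\lambda}.
\end{equation}
This proves the theorem. Indeed, given large $K\leq x$, take
$\lambda=\lfloor K^{1/(2B)}\rfloor$ and sum \eqref{eq:goal} over
$N=x,x/2,x/4,\ldots$, as long as $N\geq\sqrt x$.

Let
\[
  L=\lambda^2,\qquad
  \mu=\begin{cases}1&\text{in case (a),}\\ \lambda^2&\text{in case (b),}\end{cases}
  \qquad D=\lfloor\mu N/\lambda\rfloor,\qquad T=\lfloor N/\lambda^3\rfloor .
\]
Note that $LT\leq D$. None of the constants $C$ below depends on $B$. By choosing
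$B$ last, we may therefore assume that $N$, $D$, $T$ and $K$ exceed every quantity
of the form $\lambda^C$ that occurs.

\smallskip\noindent\emph{Construction.}
We look for a polynomial
\[
  P(t,X)=\sum_{b=0}^L(t+\xi)^bP_b(t,X),\qquad
  P_b(t,X)=\sum_{\alpha\in\mathfrak B}\sum_{d=0}^D
  z_{b,\alpha,d}\binom tdX^\alpha,
\]
with integers $z_{b,\alpha,d}$, not all zero, such that
\begin{equation}\label{eq:conditions}
  \frac1{k!}\frac{\partial^kP}{\partial t^k}\bigl(i,XY(i)^{-1}\bigr)\in\tilde J
  \qquad(1\leq i\leq2N,\ 0\leq k<\mu).
\end{equation}
After reduction by the Gr\"obner basis, these are at most $2N\mu\kappa(L)$ linear
equations in $(L+1)|\mathfrak B|(D+1)$ unknowns. By \eqref{eq:ratio}, the ratio
$\theta$ of these two numbers is at most $C\lambda^{1-2c}$. In particular,
$\theta\leq1/2$.

Let us estimate the sizes and the common denominator of the coefficients of one
equation. The monomials in $i$ and $Y(i)^{-1}$ contribute $\exp(CLN)$. The Taylor
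coefficients of $\binom td$ at $i$ are at most $2^{i+d}$, and their denominators
contribute $\exp(CD\log(2\mu))\leq\exp(CLN)$ by Lemma~\ref{lem:den}. There are at
most $\lambda^C$ monomials of degree at most $2L$, so the reduction contributes
$\exp(\lambda^C)$. Thus the equations can be written with integer coefficients of
size at most $\exp(CLN)$. By Siegel's lemma, there is a solution with
\begin{equation}\label{eq:siegel}
  \log\max|z_{b,\alpha,d}|\leq C\theta LN\leq C\lambda^{3-2c}N\leq CD .
\end{equation}

\smallskip\noindent\emph{A nonzero integer.}
Since $\xi(W_j(s))=-j$, we have
\[
  g_j(s)=\sum_{b=0}^Ls^bP_b\bigl(j+s,W_j(s)\bigr).
\]
Let $b$ be minimal with $P_b\neq0$. The coefficient of $s^b$ in $g_j$ is then
$P_b(j,Y(j)^{-1})$. By the choice of $\mathfrak B$, it is nonzero for some $j$. We
may therefore apply Lemma~\ref{lem:zero} with $D'=D+L$ and $L'=2L$. It provides a
$j\leq T$, fixed from now on, with
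\[
  k=\ord g_j\leq\lambda^C .
\]

By Lemma~\ref{lem:W} and \eqref{eq:siegel}, the product $Q_j^Lg_j$ is an
integer-valued polynomial of degree at most $D+L+\ell LT\leq CD$, and it is bounded
by $\exp(CD)$ on $|s|=1$. Let $\gamma\neq0$ be the coefficient of $s^k$ in $g_j$.
By Lemma~\ref{lem:den} and Cauchy's estimate, there is a positive integer $\Delta$
such that
\begin{equation}\label{eq:upper}
  Z=\Delta\,Q_j(0)^L\gamma\in\Z\setminus\{0\},\qquad
  \log|Z|\leq CD\log\lambda .
\end{equation}

\smallskip\noindent\emph{Divisibility.}
Let $p\in\cP_K$ with $N/2<p\leq N$. We claim that
\begin{equation}\label{eq:lower}
  v_p(\gamma)\geq\mu/2 .
\end{equation}
The prime factors of $q(0)\cdots q(j-1)$ are at most $CT<p$. Hence $W_j$ has
entries in $\Z_p[[s]]$, and
\[
  D!\,g_j(s)=s^kw(s),\qquad w\in\Z_p[[s]],\qquad w(0)=D!\,\gamma .
\]

Put $i=j+p\leq2p$. By \eqref{eq:W}, we have $g_j(p)=P(i,Y(p)Y(i)^{-1})$. More
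generally, the first $\mu$ Taylor coefficients of $g_j$ at $s=p$ are the values at
$X=Y(p)$ of the polynomials in \eqref{eq:conditions}. Indeed, in case (a) there is
only one such coefficient, and in case (b) the matrix $W_j$ does not depend on $s$.

By \eqref{eq:val}, the polynomials in \eqref{eq:conditions} become $p$-integral
after multiplication by $D!\,p^{CL}$. So \eqref{eq:small} shows that the first
$\mu$ Taylor coefficients of $s^kw(s)$ at $s=p$ have valuation at least $K-CL$.
Those of $s^{-k}$ have valuation at least $-k-\mu$. Hence those of $w$ have
valuation at least
\[
  K-CL-k-\mu\geq\mu .
\]
Now expand $w$ around $p$ and evaluate at $0$. The first $\mu$ terms are divisible
by $p^\mu$, as we have just seen. The others are divisible by $p^\mu$ because all
Taylor coefficients of $w$ at $p$ lie in $\Z_p$. Thus $v_p(D!\,\gamma)\geq\mu$.
Since $v_p(D!)\leq D/(p-1)\leq3\mu/\lambda$, this proves \eqref{eq:lower}.

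As $\Delta Q_j(0)^L$ is an integer, \eqref{eq:upper} and \eqref{eq:lower} give
\[
  \frac\mu2\sum_{p\in\cP_K,\ N/2<p\leq N}\log p\leq\log|Z|
  \leq C\,\frac{\mu N}{\lambda}\log\lambda .
\]
This is \eqref{eq:goal}, and the proof is complete.
\end{proof}

\end{document}
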